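\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Scattering for wave systems with multiple speeds]
{Scattering of non-radial solutions for energy-critical wave systems with multiple speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract.} We study the energy-critical wave system
\[
 \pt_t^2u^j-c_j^2\Delta u^j+F_j(u)=0,\qquad (t,x)\in\R\times\R^3,\quad j=1,\dots,m,
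\]
where $(F_j)$ is the gradient of a homogeneous polynomial of degree six.
For a single equation, Kenig--Merle \cite{KM08} determined the dynamics below the ground state by an argument that depends on Lorentz invariance.
This invariance is lost when coupled components have different speeds.
We prove the scattering/blow-up dichotomy below the ground state for arbitrary speeds $c_j>0$ and without any symmetry of the data.
Following Inui--Komada--Nishimura \cite{IKN}, we use the virial identity transverse to the momentum and show that its functional is positive below the ground state.
This forces a critical solution to be self-similar.
We then exclude self-similar solutions by a unique continuation argument that works for all the light cones of the system at once.

\section{Introduction}\label{sec:intro}

We study the system of semilinear wave equations
\begin{equation}\label{eq:W}
 \left\{
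 \begin{aligned}
 &\pt_t^2u^j-c_j^2\Delta u^j+F_j(u)=0,\qquad (t,x)\in\R\times\R^3,\quad j=1,\dots,m,\\
 &(u,\pt_tu)|_{t=0}=(f,g)\in\cH:=\dot H^1(\R^3,\R^m)\times L^2(\R^3,\R^m).
 \end{aligned}
 \right.
\end{equation}
The unknown is $u=(u^1,\dots,u^m)$, the speeds $c_j$ are positive constants, and $F$ is a real homogeneous polynomial of degree six on $\R^m$ with gradient $F'=(F_1,\dots,F_m)$.
The basic examples are $F(u)=-|u|^6/6$ (focusing) and $F(u)=|u|^6/6$ (defocusing), but $F$ may also change sign.
Several speeds occur whenever a medium carries more than one kind of wave, as in elasticity and plasma physics.
For the small data theory of systems with multiple speeds, see Kubota--Yokoyama \cite{KY}, Sideris--Tu \cite{ST} and Ozawa--Tsutaya--Tsutsumi \cite{OTT}.

We write $\vec u=(u,\pt_tu)$, $\bar c=\max_jc_j$ and
\[
 |\nabla f|_c^2:=\sum_jc_j^2|\nabla f^j|^2,\qquad
 D(f):=\int_{\R^3}|\nabla f|_c^2\,dx,\qquad
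 \|(f,g)\|_{\cH}^2:=D(f)+\|g\|_{L^2}^2 .
\]
The system is locally well-posed in $\cH$, and its flow preserves the energy and the momentum
\[
 E(f,g):=\frac12\|(f,g)\|_{\cH}^2+\int_{\R^3}F(f)\,dx,\qquad
 P(f,g):=\sum_j\int_{\R^3}g^j\nabla f^j\,dx .
\]
The scaling
\[
 \cS_\tau u(t,x):=\tau^{\frac12}u(\tau t,\tau x),\qquad \tau>0,
\]
maps solutions to solutions and leaves $E$ unchanged, so \eqref{eq:W} is energy-critical.

Much is known for one speed.
For the defocusing scalar equation, global regularity is due to Struwe \cite{Struwe}, Grillakis \cite{Grillakis} and Shatah--Struwe \cite{SS}, and scattering to Bahouri--Shatah \cite{BS} and Bahouri--G\'erard \cite{BG}.
For the focusing scalar equation, Kenig--Merle \cite{KM08} proved that a solution with less energy than the ground state either scatters or blows up in finite time, according to the size of its gradient.
Duyckaerts--Kenig--Merle \cite{DKM} studied solutions with precompact orbit at higher energies, and Duyckaerts--Roy \cite{DR} studied radial solutions of systems with a common speed.
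The theorem of \cite{KM08} is the closest earlier result.
Its proof uses the Lorentz structure twice: a boost reduces the critical solution to zero momentum, and self-similar solutions are excluded with a Lyapunov functional whose weight is attached to the light cone.
Neither step is available when the speeds differ.
To our knowledge, the threshold problem has remained open in that case, and we solve it here.

We first describe the threshold.
Let $W(x)=(1+|x|^2/3)^{-1/2}$, which solves $-\Delta W=W^5$, and set
\[
 \gamma:=\max\Big\{-6F(a)\ \Big|\ a\in\R^m,\ \sum_jc_j^2(a^j)^2=1\Big\}.
\]
If $\gamma>0$ and $a$ is a maximizer, then $-F_j(a)=\gamma c_j^2a^j$ by the Lagrange multiplier rule.
Hence $Q:=\gamma^{-1/4}Wa$ is a stationary solution of \eqref{eq:W}, which we call a ground state.
We put
\[
 D_*:=D(Q)=\gamma^{-\frac12}\|\nabla W\|_{L^2}^2,\qquad E_*:=E(Q,0)=\frac13D_* .
\]
If $\gamma\le0$, that is, if $F\ge0$, we put $D_*=E_*=\infty$.
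We denote by $U(t)$ the unitary group on $\cH$ that solves \eqref{eq:W} with $F=0$.

\begin{thm}\label{thm:main}
Let $m\ge1$, let $c_1,\dots,c_m>0$, and let $F$ be a homogeneous polynomial of degree six.
Let $u$ be the maximal solution of \eqref{eq:W} with data satisfying $E(f,g)<E_*$.
\begin{enumerate}[\rm(i)]
\item If $D(f)<D_*$, then $u$ is global, $u\in L^5_tL^{10}_x(\R\times\R^3)$, and there are $\phi^\pm\in\cH$ with
\[
 \lim_{t\to\pm\infty}\|\vec u(t)-U(t)\phi^\pm\|_{\cH}=0 .
\]
\item If $D(f)>D_*$, then $u$ blows up in finite time in both time directions.
\end{enumerate}
\end{thm}

\begin{rem}
The case $D(f)=D_*$ does not occur, by Lemma \ref{lem:trap}.
The threshold $E_*$ is sharp, because $Q$ neither scatters nor blows up.
\end{rem}

\begin{rem}
If $F\ge0$, the theorem says that every finite energy solution is global and scatters.
When $F>0$ away from the origin, Section \ref{sec:rigidity} could be replaced by the Morawetz estimate \cite{Morawetz}, which does not depend on the speeds.
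The main content of the theorem is therefore the case where $F$ takes negative values.
\end{rem}

\begin{rem}
Our proof uses that the linear part of \eqref{eq:W} is diagonal and isotropic, and that $F$ is a polynomial.
It does not cover the Lam\'e system.
\end{rem}

Part (ii) follows from a concavity argument.
For part (i) we use the concentration compactness method of Kenig--Merle \cite{KM06,KM08}.
If scattering fails, there is a critical solution that stays concentrated at a scale $\lambda(t)$ around a point $x(t)$.
The usual virial identity reads, formally,
\[
 \frac{d}{dt}\int_{\R^3}\pt_tu\cdot\Big((x-x(t))\cdot\nabla u+\frac32u\Big)dx=-K(u)-\dot x(t)\cdot P,
\]
where $K(f):=D(f)+6\int F(f)\,dx$.
Without boosts we cannot remove the last term.

We avoid this term as in Inui--Komada--Nishimura \cite{IKN}, who treat the fourth-order Schr\"odinger equation.
Rotate the coordinates so that $P$ is parallel to $e_1$, and write $x=(x_1,x_\perp)$.
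Dilating only $x_\perp$ gives
\[
 \frac{d}{dt}\int_{\R^3}\pt_tu\cdot\big((x-x(t))_\perp\cdot\nabla_\perp u+u\big)dx=-K_\perp(u),
\]
where
\[
 K_\perp(f):=D_\perp(f)+4\int_{\R^3}F(f)\,dx,\qquad D_\perp(f):=\int_{\R^3}|\nabla_\perp f|_c^2\,dx .
\]
Identities of this type were introduced by Pausader \cite{P10} for the defocusing beam equation.
The idea of \cite{IKN}, also used in \cite{IN}, is that the transverse functional is positive below the ground state in focusing problems as well.
We prove this for \eqref{eq:W} in Lemma \ref{lem:key} by their scaling argument.
For another recent scattering theorem in the absence of boosts, see Candy--Nakanishi \cite{CN}.

In contrast with \cite{IKN}, the virial identity does not finish the proof, because the scale $\lambda(t)$ may vary.
It yields
\[
 b-a\lesssim\lambda(a)+\lambda(b)\qquad\text{for all times }a<b,
\]
and therefore a self-similar regime $\lambda(t)\sim t$.
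The main new step is the exclusion of this regime.
We show that the self-similar limits are smooth and supported in a cone $|x|\le\rho t$, and we take $\rho$ minimal.
For a given component, the boundary of this cone may be timelike, null or spacelike.
We prove a weighted estimate that holds with the same weight in all three cases, and it shows that $\rho$ is not minimal after all.
This step uses neither the size of the solution nor the sign of $F$.

Section \ref{sec:va} contains the variational estimates.
The critical solution is constructed in Section \ref{sec:cc} and excluded in Section \ref{sec:rigidity}.
Part (ii) is proved in the appendix.

\section{Variational analysis}\label{sec:va}

We use the convention $D_*^{-2}=0$ if $D_*=\infty$.
The function $h=(\sum_jc_j^2(f^j)^2)^{1/2}$ satisfies $-6F(f)\le\gamma h^6$ and $|\nabla h|\le|\nabla f|_c$.
The sharp Sobolev inequality $\|h\|_{L^6}^6\le\|\nabla W\|_{L^2}^{-4}\|\nabla h\|_{L^2}^6$ of Aubin \cite{Aubin} and Talenti \cite{Talenti} thus gives
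\begin{equation}\label{eq:sob}
 -6\int_{\R^3}F(f)\,dx\le D_*^{-2}D(f)^3 .
\end{equation}

\begin{lem}\label{lem:trap}
If $D(f)\le D_*$, then
\begin{equation}\label{eq:coer}
 E(f,g)\ge\frac13\|(f,g)\|_{\cH}^2 .
\end{equation}
In particular, $D(f)=D_*$ implies $E(f,g)\ge E_*$.
Along a solution with $E<E_*$, the quantity $D(u(t))-D_*$ never vanishes and keeps its sign.
\end{lem}

\begin{proof}
By \eqref{eq:sob}, $\int F(f)\,dx\ge-D(f)/6$, which gives \eqref{eq:coer}.
The last assertion follows from the conservation of $E$ and the continuity of $D(u(t))$.
\end{proof}

The next lemma is the analogue of \cite[Lemma 2.2]{IKN}.

\begin{lem}\label{lem:key}
If $f\ne0$, $D(f)<D_*$ and $E(f,0)<E_*$, then $K_\perp(f)>0$.
\end{lem}

\begin{proof}
A nonzero element of $\dot H^1$ cannot be independent of $x_\perp$, so $D_\perp(f)>0$.
Assume that $K_\perp(f)\le0$.
Then $\int F(f)\,dx<0$, and hence $D_*<\infty$.
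For $f_\lambda(x):=\lambda f(x_1,\lambda x_\perp)$ we have
\[
 D(f_\lambda)=D(f)+(\lambda^2-1)D_\perp(f),\qquad \int F(f_\lambda)\,dx=\lambda^4\int F(f)\,dx .
\]
For $\lambda\ge1$ it follows that
\[
 \lambda\frac{d}{d\lambda}E(f_\lambda,0)=\lambda^2D_\perp(f)+4\lambda^4\int F(f)\,dx\le\lambda^2K_\perp(f)\le0 .
\]
Choose $\lambda_0>1$ with $D(f_{\lambda_0})=D_*$.
Lemma \ref{lem:trap} gives $E_*\le E(f_{\lambda_0},0)\le E(f,0)$, contrary to the hypothesis.
\end{proof}

\section{Concentration compactness}\label{sec:cc}

For an interval $J$, put $X(J):=L^5_tL^{10}_x(J\times\R^3)$ and
\[
 \|w\|_{Y(J)}:=\|\vec w\|_{L^\infty_t(J,\cH)}+\|w\|_{X(J)}+\|w\|_{L^4_tL^{12}_x(J\times\R^3)} .
\]
Let $\Box w:=(\pt_t^2w^j-c_j^2\Delta w^j)_j$.
The Strichartz estimate \cite{GV}, applied to each component after rescaling time, gives
\begin{equation}\label{eq:str}
 \|w\|_{Y(J)}\lesssim\|\vec w(t_0)\|_{\cH}+\|\Box w\|_{L^1_tL^2_x(J\times\R^3)},\qquad t_0\in J .
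\end{equation}
We also have $\|F'(u)-F'(v)\|_{L^1_tL^2_x}\lesssim(\|u\|_X+\|v\|_X)^4\|u-v\|_X$.
The standard Cauchy theory (see \cite{SS} and \cite[Section 2]{KM08}) rests on these two estimates and on finite propagation speed for the linear equation, so it applies to \eqref{eq:W}.
We use it in the following form.
\begin{enumerate}[(C1)]
\item Each datum has a unique maximal solution with $\vec u\in C(I,\cH)$ and $u\in X(J)$ for compact $J\subset I$.
It conserves $E$ and $P$.
If $u\in X([t_0,\sup I))$, then $\sup I=\infty$ and $u$ scatters forward in time.
For every $\phi\in\cH$ there is a solution, defined for large $t$, with $\|\vec u(t)-U(t)\phi\|_{\cH}\to0$ as $t\to\infty$.
The same statements hold backward in time.
\item There is $\delta_0>0$ such that, if $0\in J$ and the free wave with data $\vec u(0)$ has $X(J)$ norm $\delta\le\delta_0$, then $J\subset I$ and $\|u\|_{X(J)}\le2\delta$.
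\item If $\|\tilde u\|_{X(J)}\le A$, $t_0\in J\cap I$ and
\[
 \epsilon:=\|\Box\tilde u+F'(\tilde u)\|_{L^1_tL^2_x(J\times\R^3)}+\|(\tilde u,\pt_t\tilde u)(t_0)-\vec u(t_0)\|_{\cH}\le\epsilon_0(A),
\]
then $J\subset I$ and $\|u-\tilde u\|_{Y(J)}\le C(A)\epsilon$.
\item Two solutions whose data at time $t_0$ agree on $\{|x|>r\}$ agree on $\{|x|>r+\bar c|t-t_0|\}$, as long as both exist.
\end{enumerate}

Fix a smooth, radial, radially non-increasing function $\chi$ with $\chi=1$ on $\{|x|\le1\}$ and $\chi=0$ on $\{|x|\ge2\}$.
Let $P_{\le N}$ be the Fourier multiplier $\chi(\xi/N)$, let $P_{>N}=1-P_{\le N}$, and write $w_{\le N}$, $w_{>N}$ for the corresponding parts of $w$.
Since $F'$ has degree five,
\begin{equation}\label{eq:high}
 P_{>16N}F'(w)=P_{>16N}\big(F'(w)-F'(w_{\le N})\big).
\end{equation}
Dilations and translations act unitarily on $\cH$ by
\[
 \Gamma_{\lambda,y}(f,g):=\big(\lambda^{\frac12}f(\lambda\cdot+y),\lambda^{\frac32}g(\lambda\cdot+y)\big),
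\]
and $\Gamma_{\lambda,y}\phi\rightharpoonup0$ as $|\log\lambda|+|y|\to\infty$.

For $0<L<E_*$, let $C(L)$ be the supremum of $\|u\|_{X(I)}$ over all maximal solutions with $E(u)\le L$ and $D(u(0))<D_*$.
Set
\[
 L_*:=\sup\{L\in(0,E_*)\mid C(L)<\infty\}.
\]
By \eqref{eq:coer} and (C2), $L_*>0$.
By (C1), Theorem \ref{thm:main} (i) follows if $L_*=E_*$.
In the next proof we remove a single profile and apply the definition of $L_*$ to the remainder, in the spirit of Bourgain's induction on energy \cite{Bourgain}.

\begin{lem}\label{lem:PS}
Assume $L_*<E_*$.
Let $u_n$ be maximal solutions on intervals $I_n\ni0$ such that $D(u_n(0))<D_*$, $\limsup E(u_n)\le L_*$, and
\begin{equation}\label{eq:div}
 \|u_n\|_{X(I_n\cap(-\infty,0])}\to\infty,\qquad \|u_n\|_{X(I_n\cap[0,\infty))}\to\infty .
\end{equation}
Then there are $\lambda_n$, $y_n$ such that a subsequence of $\Gamma_{\lambda_n,y_n}\vec u_n(0)$ converges in $\cH$.
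\end{lem}

\begin{proof}
We pass to subsequences without comment.
By \eqref{eq:coer}, $\limsup\|\vec u_n(0)\|_{\cH}^2\le3L_*<D_*$.
By (C2), the free wave $z_n$ with data $\vec u_n(0)$ has $\|z_n\|_{X(\R)}>\delta_0$.
We combine
\[
 \|z\|_{X}\le\|z\|_{L^4_tL^{12}_x}^{4/5}\|z\|_{L^\infty_tL^6_x}^{1/5}
\]
with the refined Sobolev inequality $\|h\|_{L^6}\lesssim\|\nabla h\|_{L^2}^{1/3}\|h\|_{\dot B^{-1/2}_{\infty,\infty}}^{2/3}$ of \cite{GMO}.
After rescaling and translating $u_n$ in space, we obtain times $t_n$ with
\[
 U(t_n)\vec u_n(0)\rightharpoonup\phi\ne0 .
\]
We may assume that $t_n\equiv0$ or $t_n\to\pm\infty$.
Put $r_n:=\vec u_n(0)-U(-t_n)\phi$.
Then
\begin{align*}
 \|\vec u_n(0)\|_{\cH}^2&=\|\phi\|_{\cH}^2+\|r_n\|_{\cH}^2+o(1),\\
 E(u_n)&=E(U(-t_n)\phi)+E(r_n)+o(1).
\end{align*}
The second identity follows from the Brezis--Lieb lemma \cite{BL} if $t_n\equiv0$, and from the decay of free waves in $L^6$ otherwise.
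By the first identity, \eqref{eq:coer} applies to both $U(-t_n)\phi$ and $r_n$.
Hence $\limsup E(r_n)<L_*$.
The solutions $w_n$ with data $r_n$ are therefore global and bounded in $Y(\R)$.

We claim that $\tilde w_n(t):=w_n(t+t_n)$ tends to zero in $C_{\rm loc}(\R,L^2_{\rm loc})$.
By the theorems of Arzel\`a--Ascoli and Rellich, $\tilde w_n$ converges in that space to some $w\in X(\R)$, and $(\tilde w_n,\pt_t\tilde w_n)(t)\rightharpoonup\vec w(t)$ for each $t$.
The limit solves \eqref{eq:W}.
If $t_n\equiv0$, then $\vec w(0)=0$, so $w=0$.
Suppose that $t_n\to+\infty$; the remaining case is symmetric.
Take $\psi\in\cH$ with $\hat\psi\in C_0^\infty(\{|\xi|>32N\})$ for some $N>0$, and let $z$ be the free wave with data $\psi$.
By \eqref{eq:high},
\[
 \|P_{>16N}F'(\tilde w_n)\|_{L^1_tL^{6/5}_x}\lesssim\|P_{>N}\tilde w_n\|_{L^\infty_tL^2_x}\|\tilde w_n\|_{L^4_tL^{12}_x}^4\lesssim N^{-1}.
\]
We write the Duhamel formula for $\tilde w_n$ on $[-t_n,t]$ and use $U(t_n)r_n\rightharpoonup0$.
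In the limit $n\to\infty$ this gives
\[
 |\langle U(-t)\vec w(t),\psi\rangle_{\cH}|\lesssim N^{-1}\sup_{s\le t}\|\pt_sz(s)\|_{L^6}.
\]
The right-hand side tends to zero as $t\to-\infty$.
Since $w$ scatters by (C1), its scattering state at $-\infty$ is zero.
Thus $\|\vec w(t)\|_{\cH}\to0$ as $t\to-\infty$, and $w=0$ by (C2).

Next we show that $r_n\to0$.
Suppose not.
By (C1) there is a solution $v$ with $\|\vec v(-t_n)-U(-t_n)\phi\|_{\cH}\to0$.
The two identities above and \eqref{eq:coer} give $E(v)<L_*$ and $D(v(-t_n))<D_*$ for large $n$, so $v\in X(\R)$.
Moreover,
\[
 \|F'(v+\tilde w_n)-F'(v)-F'(\tilde w_n)\|_{L^1_tL^2_x}
 \lesssim\big\||v|^4|\tilde w_n|+|v||\tilde w_n|^4\big\|_{L^1_tL^2_x}\to0 .
\]
To see the convergence, approximate $v$ in $X(\R)$ by test functions, and note that $\tilde w_n\to0$ locally in $L^4_tL^8_x$ by the claim and interpolation.
Now (C3), applied to $v(t-t_n)+w_n(t)$, shows that $u_n$ is bounded in $X(\R)$.
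This contradicts \eqref{eq:div}.

Finally, if $t_n\to+\infty$, then $r_n\to0$ implies $\|z_n\|_{X((-\infty,0])}\to0$, which contradicts \eqref{eq:div} by (C2).
The case $t_n\to-\infty$ is excluded in the same way.
Hence $t_n\equiv0$ and $\vec u_n(0)\to\phi$.
\end{proof}

We call a maximal solution $u$ on $I$ \emph{almost periodic} if there are $\lambda:I\to(0,\infty)$ and $x:I\to\R^3$ such that
\[
 \cK_0:=\overline{\{\Gamma_{\lambda(t),x(t)}\vec u(t)\mid t\in I\}}
\]
is a compact subset of $\cH\setminus\{0\}$.

\begin{lem}\label{lem:critical}
If $L_*<E_*$, there is an almost periodic solution with $E(u)<E_*$ and $D(u(0))<D_*$.
Every almost periodic solution satisfies
\begin{gather}
 \lambda(t)\lesssim_u\dist(t,\R\setminus I),\label{eq:life}\\
 |x(t)-x(a)|+\lambda(t)\lesssim_u\lambda(a)+t-a\qquad(a\le t,\ a,t\in I).\label{eq:speed}
\end{gather}
\end{lem}

\begin{proof}
The definition of $L_*$ and a translation in time give a sequence as in Lemma \ref{lem:PS}.
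Let $u$ be the solution whose data are the limit provided by that lemma.
Then $E(u)\le L_*$ and $D(u(0))<D_*$.
By (C3), the $X$ norm of $u$ is infinite in both time directions.
In particular $u\ne0$, so $E(u)>0$.

Lemma \ref{lem:PS} also applies to every sequence of time translates of $u$.
So the orbit of $u$ is sequentially precompact modulo the group $\{\Gamma_{\lambda,y}\}$, and all limits are nonzero.
Let $(\psi_k)$ be an orthonormal basis of $\cH$, and put $p(\phi)=\sum_k2^{-k}|\langle\phi,\psi_k\rangle_{\cH}|$.
It follows that we can choose $\lambda(t)$, $x(t)$ such that $p(\Gamma_{\lambda(t),x(t)}\vec u(t))$ has a positive lower bound.
Then no sequence $\Gamma_{\lambda(t_n),x(t_n)}\vec u(t_n)$ tends weakly to zero.
These parameters therefore differ from those of Lemma \ref{lem:PS} by bounded group elements, and $u$ is almost periodic.

Now let $u$ be any almost periodic solution.
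By compactness and (C3), the solutions with data in $\cK_0$ exist on a common interval $[-\delta,\delta]$, and their values there form a compact set $\cK_1\not\ni0$.
If $|t'-t|\le\delta\lambda(t)$, then $t'\in I$, which proves \eqref{eq:life}.
Moreover, $\Gamma_{\lambda(t),x(t)}\vec u(t')\in\cK_1$ and $\Gamma_{\lambda(t'),x(t')}\vec u(t')\in\cK_0$.
Since unbounded group elements give weak convergence to zero,
\[
 \lambda(t')\sim_u\lambda(t),\qquad |x(t')-x(t)|\lesssim_u\lambda(t).
\]
Apply this along the times $t_0=a$, $t_{k+1}=t_k+\delta\lambda(t_k)$, which cannot accumulate inside $I$.
Summing over $k$ gives \eqref{eq:speed}.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

We begin with the consequence of the transverse virial identity.

\begin{lem}\label{lem:virial}
Let $u$ be almost periodic, with $E(u)<E_*$ and $D(u(0))<D_*$.
Then
\[
 b-a\lesssim_u\lambda(a)+\lambda(b)\qquad\text{for all }a<b\text{ in }I .
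\]
\end{lem}

\begin{proof}
After a rotation in $x$, the momentum satisfies $P_2=P_3=0$.
We first find $\epsilon,\delta>0$ such that
\begin{equation}\label{eq:pos}
 H(f,g):=K_\perp(f)+\epsilon\big(\|g\|_{L^2}^2-K(f)\big)\ge\delta\qquad\text{on }\cK_0 .
\end{equation}
On $\cK_0$ we have $D(f)\le3E(u)<D_*$ and $E(f,0)\le E(u)$.
By Lemma \ref{lem:key}, $K_\perp(f)\ge0$ there, with equality only if $f=0$.
Since $0\notin\cK_0$, there is $\theta>0$ such that $\|g\|_{L^2}^2-K(f)$ has a positive lower bound on $\cK_0\cap\{D(f)\le\theta\}$.
On the compact set $\cK_0\cap\{D(f)\ge\theta\}$, the functional $K_\perp$ has a positive lower bound and $K$ is bounded.
So \eqref{eq:pos} holds for small $\epsilon$.
As $H$ is invariant under $\Gamma_{\lambda,y}$, we have $H(\vec u(t))\ge\delta$ for all $t\in I$.

By compactness, the quantity
\[
 \eta(A):=\sup_{t\in I}\Big(\|\nabla_{t,x}u(t)\|_{L^2(|x-x(t)|>A\lambda(t))}^2+\|u(t)\|_{L^6(|x-x(t)|>A\lambda(t))}^2\Big)
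\]
tends to zero as $A\to\infty$.
Put $\ell=b-a$.
We may assume $\lambda(a)\le\ell$.
Then \eqref{eq:speed} gives $|x(t)-x(a)|+\lambda(t)\le C_1\ell$ on $[a,b]$.
Let $L\ge2C_1$, $R=L\ell$ and $z=x-x(a)$.
For $t\in[a,b]$,
\begin{equation}\label{eq:tail}
 \{|z|>R\}\subset\{|x-x(t)|>L\lambda(t)/(2C_1)\}.
\end{equation}
Define
\[
 \Xi:=\chi(z/R)(0,z_\perp),\qquad \beta:=(1-\epsilon)\chi(z/R),\qquad
 V(t):=\int_{\R^3}\pt_tu\cdot(\Xi\cdot\nabla u+\beta u)\,dx .
\]
Integration by parts, justified by the usual regularization, gives
\begin{align*}
 V'(t)={}&\int(\dv\Xi)\Big(\frac12|\nabla u|_c^2-\frac12|\pt_tu|^2+F(u)\Big)dx
 -\sum_{j,k,l}c_j^2\int\pt_k\Xi_l\,\pt_ku^j\pt_lu^j\,dx\\
 &+\int\beta\big(|\pt_tu|^2-|\nabla u|_c^2-6F(u)\big)dx-\sum_jc_j^2\int u^j\nabla\beta\cdot\nabla u^j\,dx .
\end{align*}
On $\{|z|\le R\}$ the integrands add up to the density of $-H$.
On the complement we use \eqref{eq:tail}, the bound $|\nabla\Xi|+R|\nabla\beta|\lesssim1$, and H\"older's inequality.
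We obtain
\begin{equation}\label{eq:Vprime}
 -V'(t)\ge\delta-C\eta(L/2C_1),\qquad t\in[a,b].
\end{equation}

To estimate $V(t)$, write $z=(x-x(t))+(x(t)-x(a))$ in the factor $z_\perp$.
Because $P_2=P_3=0$, the second summand contributes
\[
 \sum_{k=2,3}(x_k(t)-x_k(a))\int(\chi(z/R)-1)\,\pt_tu\cdot\pt_ku\,dx=O\big(\ell\,\eta(L/2C_1)\big).
\]
The rest of $V(t)$ is bounded by $\int\chi(z/R)|\pt_tu|\,(|x-x(t)||\nabla u|+|u|)\,dx$.
Splitting this integral at $|x-x(t)|=A\lambda(t)$, we bound it by $C(A\lambda(t)+R\eta(A))$.
Integration of \eqref{eq:Vprime} now yields
\[
 \delta\ell\le C\ell\big(\eta(L/2C_1)+L\eta(A)\big)+CA\big(\lambda(a)+\lambda(b)\big).
\]
We choose first $L$ and then $A$ so large that the first term is at most $\delta\ell/2$.
\end{proof}

A nonempty compact set $\cK\subset\cH\setminus\{0\}$ will be called \emph{self-similar} if every solution $v$ with $\vec v(1)\in\cK$ exists on $(0,\infty)$ and satisfies $\Gamma_{\tau,0}\vec v(\tau)\in\cK$ for all $\tau>0$.
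Let $\cV$ be the set of these solutions, with the topology of $\cK$.
The maps $\cS_\tau$ form a continuous flow on $\cV$.

The next lemma is modeled on the gain of regularity for self-similar solutions in Killip--Tao--Visan \cite{KTV} and on the long-time Strichartz estimates of Dodson \cite{Dodson}.

\begin{lem}\label{lem:smooth}
Let $\cK$ be self-similar.
Every $v\in\cV$ vanishes for $|x|>\bar ct$, is smooth, and satisfies
\begin{equation}\label{eq:smooth}
 |\pt_{t,x}^\alpha v(t,x)|\le C_\alpha t^{-\frac12-|\alpha|},
\end{equation}
with $C_\alpha$ independent of $v$.
\end{lem}

\begin{proof}
Fix $r>0$.
By the compactness of $\cK$, we have $(1-\chi(\cdot/r))\vec v(t_0)\to0$ in $\cH$ as $t_0\to0$.
By (C2) and (C4), $v$ vanishes for $|x|>2r+\bar ct$.
Letting $r\to0$ proves the statement on the support.

In the rest of the proof, suprema are over $v\in\cV$ and space-time norms are over $[1,T]\times\R^3$.
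For $N>0$ put
\begin{gather*}
 e(N):=\sup\|P_{>N}\vec v(1)\|_{\cH},\qquad a_T(N):=\sup\|v_{>N}\|_{L^4_tL^{12}_x},\\
 b_T(N):=a_T(N)+N^{-\frac14}\sup\|v_{\le N}\|_{L^4_tL^\infty_x}.
\end{gather*}
The function $e$ is non-increasing and tends to zero at infinity.
By scaling, $\|P_{>N}\vec v(t)\|_{\cH}\le e(Nt)$.
By (C3), $\cV$ is compact in $Y([1,T])$ for each finite $T$.
Hence $a_T(N)$ is finite and continuous in $T$.
Also, the $L^4_tL^{12}_x$ norm of $v$ on $[\tau,2\tau]$ is bounded uniformly in $v$ and $\tau$.

Let $0<M\le N$ and $\tau=N/M$.
We split the time interval at $\tau$, and on $[\tau,T]$ we replace $v$ by $\cS_\tau v$.
This gives
\begin{equation}\label{eq:a}
 a_T(M)\le C\big(\log(2N/M)\big)^{\frac14}+a_T(N).
\end{equation}
A dyadic decomposition and Bernstein's inequality give
\begin{equation}\label{eq:b}
 b_T(N)\lesssim\sum_{i\ge0}2^{-\frac i4}a_T(2^{-i}N)\lesssim1+a_T(16N),
\end{equation}
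where we used \eqref{eq:a} in the last step.
By \eqref{eq:high},
\begin{equation}\label{eq:nl}
\begin{split}
 \|P_{>16N}F'(v)\|_{L^1_tL^2_x}
 &\lesssim\|v_{>N}\|_{L^\infty_tL^6_x}\|v_{>N}\|_{L^4_tL^{12}_x}^4
 +\|v_{>N}\|_{L^\infty_tL^2_x}\|v_{\le N}\|_{L^4_tL^\infty_x}^4\\
 &\lesssim e(N)b_T(N)^4 .
\end{split}
\end{equation}
Combining \eqref{eq:str}, \eqref{eq:b} and \eqref{eq:nl}, we get
\[
 a_T(16N)\le Ce(N)\big(1+a_T(16N)\big)^4
\]
with $C$ independent of $N$ and $T$.
Since $a_1=0$, a continuity argument in $T$ shows that $a_\infty(16N)\lesssim e(N)$ for large $N$.
By \eqref{eq:a}, the first inequality in \eqref{eq:b}, and dominated convergence, $b_\infty(N)\to0$ as $N\to\infty$.

We now apply the energy inequality to $v_{>16N}$, from time $T$ back to time $1$.
By \eqref{eq:nl},
\[
 e(16N)\le e(16NT)+Cb_\infty(N)^4e(N).
\]
Letting $T\to\infty$, we find that $e(16N)\le o(1)e(N)$ as $N\to\infty$.
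So $e(N)$ decays faster than every power of $N$.
By Sobolev embedding, all spatial derivatives of $\vec v(1)$ are bounded, uniformly in $v$.
Scaling and the equation give \eqref{eq:smooth}.
\end{proof}

We turn to unique continuation.
The use of exponential weights with a large parameter is Carleman's method (see \cite[Chapter XXVIII]{Hormander}), and Step 1 below resembles the arguments for the absence of embedded eigenvalues that go back to Kato \cite{Kato}.
In \cite{KM08}, unique continuation is applied to a stationary profile produced by the Lyapunov functional.
We have no such profile, and we average over an invariant measure instead.

\begin{lem}\label{lem:uc}
There is no self-similar set.
\end{lem}

\begin{proof}
Suppose that there is one.
By the Krylov--Bogolyubov theorem, $\cV$ carries a Borel probability measure $\nu$ that is invariant under all $\cS_\tau$.
We replace $\cV$ by the support of $\nu$, which is compact and invariant.
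By \eqref{eq:smooth} and interpolation, $\pt^\alpha v(t,x)$ depends continuously on $v\in\cV$.

Let $\rho$ be the least number such that every $v\in\cV$ vanishes for $|x|\ge\rho t$.
Since $0\notin\cK$, Lemma \ref{lem:smooth} gives $0<\rho\le\bar c$.
By \eqref{eq:smooth} and Taylor's formula,
\begin{equation}\label{eq:flat}
 |\pt^\alpha_{t,x}v(1,x)|\le C_{\alpha,N}(\rho-|x|)^N\qquad(|x|\le\rho)
\end{equation}
for all $\alpha$ and $N$.
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the inner product and the norm of $L^2(\cV\times S^2,d\nu\,d\omega)$.
For a function $w(t,x)$ depending on $v$, and for $0\le r<\rho$, put
\[
 \cM[w](r):=\|w(1,r\omega)\|,\qquad \varphi(r):=\artanh(r/\rho)=\frac12\log\frac{\rho+r}{\rho-r}.
\]
We claim that there are $r_1\in(0,\rho)$ and $C>0$ such that
\begin{equation}\label{eq:carl}
 e^{k\varphi(r_0)}\cM[v](r_0)\le C\sup_{0\le r<\rho}e^{k\varphi(r)}\cM[F'(v)](r)
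\end{equation}
for all $k\ge1$ and $r_0\in[r_1,\rho)$.

It is enough to estimate one component.
Let $w=v^j$, $c=c_j$ and $G=-F_j(v)$.
In polar coordinates $x=R\omega$,
\begin{equation}\label{eq:polar}
 \big(c^{-2}\pt_t^2-\pt_R^2-R^{-2}\Delta_\omega\big)(Rw)=c^{-2}RG .
\end{equation}
In each of the next two steps we introduce coordinates $(s,\sigma)$ in which the dilation $(t,R)\mapsto(\tau t,\tau R)$ is the shift $s\mapsto s+\log\tau$.
We then set
\[
 \Phi:=e^{-\frac s2}Rw,\qquad h:=c^{-2}e^{\frac{3s}2}RG .
\]
Replacing $v$ by $\cS_\tau v$ shifts $\Phi$ and $h$ in $s$ by $\log\tau$.
Since $\nu$ is invariant, the inner products of $\Phi$, $h$ and their derivatives do not depend on $s$.
In particular, $\pt_s$ is skew-symmetric for $\langle\cdot,\cdot\rangle$.

\smallskip
\emph{Step 1. The case $c\ge\rho$.}
Put $ct=e^s\cosh\sigma$ and $R=e^s\sinh\sigma$ with $\sigma\ge0$, so that $r:=R/t=c\tanh\sigma$.
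Equation \eqref{eq:polar} becomes
\[
 \Big(\big(\pt_s+\tfrac12\big)^2-\pt_\sigma^2-\frac{\Delta_\omega}{\sinh^2\sigma}\Big)\Phi=h .
\]
Evaluating at $t=1$, where $e^s=c/\cosh\sigma$, we find
\begin{equation}\label{eq:norms}
 \|\Phi(\sigma)\|=\Big(\frac{\cosh\sigma}{c}\Big)^{\frac12}r\,\cM[w](r),\qquad
 \|h(\sigma)\|=\frac{r\,\cM[G](r)}{c^{1/2}\cosh^{3/2}\sigma}.
\end{equation}
As $\sigma\to0$, we have $\Phi,\pt_s\Phi=O(\sigma)$ and $\nabla_\omega\Phi,\Delta_\omega\Phi=O(\sigma^2)$.
If $c>\rho$, then $\Phi$ vanishes for large $\sigma$.
If $c=\rho$, then $\rho-r\sim e^{-2\sigma}$, and by \eqref{eq:flat} the norms of $\Phi$ and its derivatives decay faster than every exponential.

For $\kappa\ge1$, the function $\Psi:=e^{\kappa\sigma}\Phi$ solves $(\mathcal A+2Z)\Psi=e^{\kappa\sigma}h$, where
\[
 \mathcal A:=\pt_s^2-\pt_\sigma^2-\frac{\Delta_\omega}{\sinh^2\sigma}+\frac14-\kappa^2,\qquad
 Z:=\frac12\pt_s+\kappa\pt_\sigma .
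\]
We integrate by parts, using the skew-symmetry of $\pt_s$ and the behavior at both ends.
The result is
\[
 \int_0^\infty\langle\mathcal A\Psi,Z\Psi\rangle\,d\sigma
 =\frac\kappa2\|\pt_\sigma\Psi(0)\|^2+\kappa\int_0^\infty\frac{\cosh\sigma}{\sinh^3\sigma}\|\nabla_\omega\Psi\|^2d\sigma\ge0 .
\]
Pairing the equation with $Z\Psi$ therefore gives
\[
 \int_0^\infty\|Z\Psi\|^2d\sigma\le\frac14\int_0^\infty e^{2\kappa\sigma}\|h\|^2d\sigma .
\]
We also have $\frac{\kappa}{2}\pt_\sigma\|\Psi\|^2=\langle\Psi,Z\Psi\rangle$ and $\Psi(0)=0$.
Hence $\|\Psi(\sigma_0)\|\le\kappa^{-1}\int_0^{\sigma_0}\|Z\Psi\|\,d\sigma$, and so
\begin{equation}\label{eq:linw}
 \|\Phi(\sigma_0)\|^2\le\sigma_0\int_0^\infty e^{2\kappa(\sigma-\sigma_0)}\|h(\sigma)\|^2d\sigma\qquad(\sigma_0>0,\ \kappa\ge1).
\end{equation}

It remains to pass to the weight $\varphi$.
On the interval where $c\tanh\sigma<\rho$, let $\psi(\sigma):=\varphi(c\tanh\sigma)$.
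With $q=c/\rho\ge1$,
\[
 \psi'(\sigma)=\frac{q}{1-(q^2-1)\sinh^2\sigma}.
\]
Thus $\psi'\ge1$ and $\psi$ is convex.
Given $r_0=c\tanh\sigma_0\in[\rho/2,\rho)$, take $\kappa=k\psi'(\sigma_0)$.
Then $\kappa(\sigma-\sigma_0)\le k(\psi(\sigma)-\psi(\sigma_0))$ on that interval, and $h=0$ outside it.
We insert this and \eqref{eq:norms} into \eqref{eq:linw}.
Since $\sigma_0\le\cosh\sigma_0$ and $\int_0^\infty\cosh^{-3}\sigma\,d\sigma<\infty$, we obtain \eqref{eq:carl} for the component $w$.

\smallskip
\emph{Step 2. The case $c<\rho$.}
Fix $r_1\in(c,\rho)$.
Put $R=e^s\cosh\sigma$ and $ct=e^s\sinh\sigma$ with $\sigma>0$, so that $r=c\coth\sigma$.
Now \eqref{eq:polar} becomes
\[
 \Big(\pt_\sigma^2-\big(\pt_s+\tfrac12\big)^2-\frac{\Delta_\omega}{\cosh^2\sigma}\Big)\Phi=h .
\]
The range $r_1\le r\le\rho$ corresponds to a compact interval $[\sigma_\rho,\sigma_1]\subset(0,\infty)$, with $\sigma_\rho$ corresponding to $r=\rho$.
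On this interval, $\|\Phi\|\sim\cM[w](r)$ and $\|h\|\sim\cM[G](r)$.
The energy
\[
 \mathcal E(\sigma):=\|\pt_\sigma\Phi\|^2+\|\pt_s\Phi\|^2+\frac{\|\nabla_\omega\Phi\|^2}{\cosh^2\sigma}+\|\Phi\|^2
\]
satisfies $\mathcal E(\sigma_\rho)=0$ and $\mathcal E'\le C\mathcal E+\|h\|^2$.
Gronwall's inequality gives
\[
 \cM[w](r_0)\lesssim\sup_{r_0\le r<\rho}\cM[G](r),\qquad r_1\le r_0<\rho .
\]
As $\varphi$ is increasing, \eqref{eq:carl} follows for $w$.
Taking the largest $r_1$ among the components proves the claim.

\smallskip
\emph{Step 3. Conclusion.}
Since $|F'(v)|\lesssim|v|^5$, estimate \eqref{eq:flat} implies
\[
 \cM[F'(v)](r)\le C(\rho-r)\cM[v](r).
\]
For $r_2\in[r_1,\rho)$, let $B_k:=\sup_{r_2\le r<\rho}e^{k\varphi(r)}\cM[v](r)$.
This is finite by \eqref{eq:flat}.
Splitting the supremum in \eqref{eq:carl} at $r_2$, we get
\[
 B_k\le C(\rho-r_2)B_k+Ce^{k\varphi(r_2)},
\]
where $C$ depends on neither $k$ nor $r_2$.
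Fix $r_2$ with $C(\rho-r_2)\le1/2$.
For $r_2<r<\rho$ we then have
\[
 \cM[v](r)\le2Ce^{-k(\varphi(r)-\varphi(r_2))}\to0\qquad(k\to\infty).
\]
Because $\cV$ is the support of $\nu$, every $v\in\cV$ satisfies $v(1,x)=0$ for $|x|\ge r_2$.
By the invariance of $\cV$, every $v\in\cV$ vanishes for $|x|\ge r_2t$.
This contradicts the minimality of $\rho$.
\end{proof}

\begin{thm}\label{thm:rigidity}
No almost periodic solution of \eqref{eq:W} satisfies $E(u)<E_*$ and $D(u(0))<D_*$.
\end{thm}

\begin{proof}
Let $u$ be such a solution.
If $I$ were bounded, \eqref{eq:life} would force $\lambda$ to vanish at both endpoints, which Lemma \ref{lem:virial} forbids.
Reversing time if necessary, we have $\sup I=\infty$.
Lemma \ref{lem:virial} and \eqref{eq:speed}, with $a=0$, give
\[
 \lambda(t)\sim t,\qquad |x(t)|\lesssim t\qquad\text{for large }t .
\]
Therefore $\{\Gamma_{\tau,0}\vec u(\tau)\mid\tau\ge1\}$ is precompact in $\cH$.
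Let $\cK$ be the set of its limit points as $\tau\to\infty$.
It is nonempty and compact.
It does not contain zero, since all its elements have energy $E(u)>0$.

Let $\vec v(1)=\lim\Gamma_{\tau_n,0}\vec u(\tau_n)\in\cK$.
By (C3), $\cS_{\tau_n}u\to v$ in $Y(J)$ for each compact interval $J\subset(0,\infty)$ in the lifespan of $v$ that contains $1$.
For $\tau\in J$ it follows that
\[
 \Gamma_{\tau,0}\vec v(\tau)=\lim_{n\to\infty}\Gamma_{\tau_n\tau,0}\vec u(\tau_n\tau)\in\cK .
\]
Data in $\cK$ have a common existence time, so $v$ exists on all of $(0,\infty)$.
Hence $\cK$ is self-similar, contrary to Lemma \ref{lem:uc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm(i)}]
If $L_*<E_*$, Lemma \ref{lem:critical} produces a solution that Theorem \ref{thm:rigidity} excludes.
So $L_*=E_*$.
Every solution with $E(f,g)<E_*$ and $D(f)<D_*$ thus has finite $X$ norm, and by (C1) it is global and scatters in both directions.
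\end{proof}

\appendix
\section{Blow-up below the ground state}\label{sec:ap}

We use Levine's concavity method \cite{Levine}, localized as in \cite{KM08}.
Only the largest speed enters the argument.

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm(ii)}]
By time reversal it suffices to exclude $\sup I=\infty$.
Lemma \ref{lem:trap} gives $D(u(t))>D_*$ for all $t\in I$.
Put $\delta:=4D_*-12E(u)>0$.
By (C2) and (C4), for each $\eta>0$ there is $R_0$ such that
\[
 \|\nabla_{t,x}u(t)\|_{L^2(|x|>R_0+\bar ct)}^2+\|u(t)\|_{L^6(|x|>R_0+\bar ct)}^2\le\eta\qquad(t\ge0).
\]
For $R\ge2R_0$, let $T=R/(2\bar c)$ and $y(t)=\int\chi(x/R)|u(t,x)|^2dx$.
If $\eta$ is small, then on $[0,T]$
\begin{align*}
 y''&=2\|\pt_tu\|_{L^2}^2-2K(u)+O(\eta)\\
 &=8\|\pt_tu\|_{L^2}^2+4D(u)-12E(u)+O(\eta)\ge8\|\pt_tu\|_{L^2}^2+\frac\delta2 .
\end{align*}
Since $(y')^2\le4y\|\pt_tu\|_{L^2}^2$, we have $yy''\ge2(y')^2$.
So $1/y$ is concave wherever $y>0$.

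As $f\in L^6$ and $g\in L^2$, we have $y(0)=o(R^2)$ and $y'(0)=o(R)$ as $R\to\infty$.
Let $t_1=T/4$.
For large $R$, it follows that $y'(t_1)\ge\delta t_1/4$ and, by convexity,
\[
 0<y(t_1)\le y(0)+t_1y'(t_1)\le2t_1y'(t_1).
\]
The function $y$ is increasing on $[t_1,T]$, so $1/y$ is positive and concave there.
However, its tangent line at $t_1$ reaches zero no later than $3t_1<T$.
This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aubin} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. \textbf{11} (1976), 573--598.

\bibitem{BG} H. Bahouri and P. G\'erard, \emph{High frequency approximation of solutions to critical nonlinear wave equations}, Amer. J. Math. \textbf{121} (1999), 131--175.

\bibitem{BS} H. Bahouri and J. Shatah, \emph{Decay estimates for the critical semilinear wave equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{15} (1998), 783--789.

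\bibitem{Bourgain} J. Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. \textbf{12} (1999), 145--171.

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{CN} T. Candy and K. Nakanishi, \emph{Scattering for the 4D Zakharov system below the ground state}, arXiv:2606.19634.

\bibitem{Dodson} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$}, J. Amer. Math. Soc. \textbf{25} (2012), 429--463.

\bibitem{DKM} T. Duyckaerts, C. Kenig and F. Merle, \emph{Solutions of the focusing nonradial critical wave equation with the compactness property}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{15} (2016), 731--808.

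\bibitem{DR} T. Duyckaerts and T. Roy, \emph{Classification of radial solutions of energy-critical wave systems}, preprint.

\bibitem{GMO} P. G\'erard, Y. Meyer and F. Oru, \emph{In\'egalit\'es de Sobolev pr\'ecis\'ees}, S\'eminaire \'Equations aux D\'eriv\'ees Partielles 1996--1997, \'Ecole Polytechnique, Exp. IV.

\bibitem{GV} J. Ginibre and G. Velo, \emph{Generalized Strichartz inequalities for the wave equation}, J. Funct. Anal. \textbf{133} (1995), 50--68.

\bibitem{Grillakis} M. Grillakis, \emph{Regularity and asymptotic behaviour of the wave equation with a critical nonlinearity}, Ann. of Math. (2) \textbf{132} (1990), 485--509.

\bibitem{Hormander} L. H\"ormander, \emph{The analysis of linear partial differential operators IV}, Springer, 1985.

\bibitem{IKN} T. Inui, K. Komada and K. Nishimura, \emph{Scattering of non-radial solutions for the fourth-order Schr\"odinger equation with $\dot H^{1/2}$-critical and supercritical nonlinearity}, arXiv:2610.05802.

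\bibitem{IN} T. Inui and K. Nishimura, \emph{Scattering for the quadratic NLS system in $\R^5$ without mass resonance or radial symmetry}, arXiv:2609.32364.

\bibitem{Kato} T. Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. \textbf{12} (1959), 403--425.

\bibitem{KM06} C. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. \textbf{166} (2006), 645--675.

\bibitem{KM08} C. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical focusing non-linear wave equation}, Acta Math. \textbf{201} (2008), 147--212.

\bibitem{KTV} R. Killip, T. Tao and M. Visan, \emph{The cubic nonlinear Schr\"odinger equation in two dimensions with radial data}, J. Eur. Math. Soc. \textbf{11} (2009), 1203--1258.

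\bibitem{KY} K. Kubota and K. Yokoyama, \emph{Global existence of classical solutions to systems of nonlinear wave equations with different speeds of propagation}, Japan. J. Math. \textbf{27} (2001), 113--202.

\bibitem{Levine} H. Levine, \emph{Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$}, Trans. Amer. Math. Soc. \textbf{192} (1974), 1--21.

\bibitem{Morawetz} C. Morawetz, \emph{Time decay for the nonlinear Klein--Gordon equation}, Proc. Roy. Soc. London Ser. A \textbf{306} (1968), 291--296.

\bibitem{OTT} T. Ozawa, K. Tsutaya and Y. Tsutsumi, \emph{Well-posedness in energy space for the Cauchy problem of the Klein--Gordon--Zakharov equations with different propagation speeds in three space dimensions}, Math. Ann. \textbf{313} (1999), 127--140.

\bibitem{P10} B. Pausader, \emph{Scattering for the defocusing beam equation in low dimensions}, Indiana Univ. Math. J. \textbf{59} (2010), 791--822.

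\bibitem{SS} J. Shatah and M. Struwe, \emph{Well-posedness in the energy space for semilinear wave equations with critical growth}, Internat. Math. Res. Notices (1994), 303--309.

\bibitem{ST} T. Sideris and S.-Y. Tu, \emph{Global existence for systems of nonlinear wave equations in 3D with multiple speeds}, SIAM J. Math. Anal. \textbf{33} (2001), 477--488.

\bibitem{Struwe} M. Struwe, \emph{Globally regular solutions to the $u^5$ Klein--Gordon equation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{15} (1988), 495--513.

\bibitem{Talenti} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. (4) \textbf{110} (1976), 353--372.

\end{thebibliography}

\end{document}
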